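# Efficient covariance estimation under noise and asynchronicity: exact bounds and high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The integrated covariance matrix of $d$ assets is to be estimated from noisy, asynchronous ticks. Known efficiency bounds are asymptotic and keep $d$ fixed. We first compute the Cramér–Rao bound exactly, for every dimension, sample size and asynchronous design. It is attained locally by an unbiased estimator built from two Kalman filters. For Poisson sampling with about $n$ ticks per asset and noise level $\eta$, we then prove a convolution theorem in which $d$ may far exceed $n$ and the covariance may be singular. If $\rho$ bounds the largest eigenvalue, the resulting bound can be attained uniformly if and only if $d=o(\rho\sqrt n/\eta)$. In particular, the variance of an index can be estimated efficiently at the rate $(nd/\eta^2)^{-1/4}$ without any factor or sparsity assumption. Once $d\gg n\eta^2$, this is faster than any estimator based on as many exact synchronous observations.

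## 1. Introduction

We study how accurately the integrated covariance matrix of $d$ assets can be estimated when each asset is observed with error and at its own trading times. The answer is known in the limit of many ticks and finitely many assets. In applications the number of assets is large, and noise reduces the effective sample size from $n$ to about $\sqrt n$. A day with $10^4$ ticks per asset and a few hundred assets is therefore already a high-dimensional problem.

For fixed $d$ many estimators are available, among them those of Hayashi and Yoshida (2005), Barndorff-Nielsen et al. (2011), Christensen et al. (2013) and Shephard and Xiu (2017). Sharp lower bounds under noise begin with Gloter and Jacod (2001) and Reiß (2011) for $d=1$, where the optimal rate is $n^{-1/4}$. Bibinger et al. (2014) found the multivariate asymptotic Cramér–Rao bound and an estimator reaching it; see also Altmeyer and Bibinger (2015). Ogihara (2018) proved local asymptotic normality (LAN) in a bivariate parametric model. Our starting point is Holtz (2018), who proved the semiparametric convolution theorem under asynchronicity for fixed $d$ and invertible covariances. This theory has two lessons: correlated assets reduce the estimation variance, and asynchronicity has no first-order effect.

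For large $d$ the literature concerns rates under sparsity, factor structure or exposure constraints; see Wang and Zou (2010), Fan et al. (2012), Tao et al. (2013) and Dai et al. (2019). We are not aware of a sharp efficiency bound in growing dimension, nor of an explicit finite-sample bound for asynchronous data.

This paper provides both. Theorem 2.1 gives the exact Cramér–Rao bound for an arbitrary asynchronous design in terms of filtering errors. Theorem 2.6 is a convolution theorem in growing dimension. Theorem 2.7, the central result, determines exactly when its bound can be attained uniformly. Both lessons of the fixed-dimensional theory change. The gain from correlation can be fully realised only below a sharp threshold on the dimension. Asynchronicity can change the rate of convergence, and it changes it for the better (Corollary 2.8).

Several ingredients come from other areas. Forward and backward filters were combined for smoothing by Fraser and Potter (1969). Scores in state space models were computed by Koopman and Shephard (1992), and locally best unbiased estimation of variance components goes back at least to Rao (1971). Our treatment of Poisson ticks uses inverse probability weighting with a baseline, as in Horvitz and Thompson (1952) and Robins et al. (1994). That random sampling can see beyond a regular grid is known from alias-free sampling (Shapiro and Silverman, 1960) and from mean estimation for functional data (Cai and Yuan, 2011).

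Section 2 states the results. Section 3 treats the finite-sample model and Section 4 the high-dimensional one. The longer computations are in the Appendix.

## 2. Methodology and main results

### 2.1. Notation

For matrices, $\langle A,B\rangle=\operatorname{tr}(A^\top B)$, $\|\cdot\|$ is the Hilbert–Schmidt norm, $\|\cdot\|_{\rm op}$ is the operator norm and $\le$ is the positive semidefinite order. We write $x^{\otimes2}=xx^\top$ and $e_j$ for the unit vectors. We often use that
$$\operatorname{tr}(KAK^\top B)\ \text{ is non-decreasing in }A\ge0\text{ and in }B\ge 0.\tag{2.1}$$

Throughout, $B$ is a standard Brownian motion of any finite dimension $q$, and $\sigma:[0,1]\to\mathbb R^{d\times q}$ is deterministic. Tick number $a$ consists of a time $t_a$, an asset $j_a$ and a value
$$Y_a=e_{j_a}^\top X_{t_a}+\varepsilon_a,\qquad X_t=\int_0^t\sigma(s)\,dB_s .\tag{2.2}$$
Given the times and assets, the errors $\varepsilon_a$ are independent centred Gaussian variables, independent of $B$. With $\Sigma=\sigma\sigma^\top$, the targets are
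$$\Psi=\int_0^1\Sigma(t)\,dt,\qquad \psi=\psi(\Sigma)=\langle W,\Psi\rangle,\quad W\text{ symmetric}.$$

### 2.2. Finite-sample model

Fix $N\ge1$, times $0=t_0<t_1<\dots<t_N<t_{N+1}=1$ and arbitrary assets $j_1,\dots,j_N$. Besides the ticks, the closing value $X_1$ is observed exactly. The law of the data depends on
$$\vartheta=\big((\Psi_a)_{0\le a\le N},(\eta_a^2)_{1\le a\le N}\big),\qquad \Psi_a=\int_{t_a}^{t_{a+1}}\Sigma(t)\,dt,\quad \eta_a^2=\operatorname{Var}\varepsilon_a .$$
All components of $\vartheta$ are unknown, and the only restrictions are $\Psi_a>0$ and $\eta_a^2>0$.

The forward Kalman filter starts from $\overrightarrow X_0=0$ and $P_0=0$. With $P_a^-=P_{a-1}+\Psi_{a-1}$ and $e=e_{j_a}$ it is given by
$$\gamma_a=\frac{P_a^-e}{e^\top P_a^-e+\eta_a^2},\qquad \overrightarrow X_a=\overrightarrow X_{a-1}+\gamma_a(Y_a-e^\top\overrightarrow X_{a-1}),\qquad \Gamma_a=\gamma_ae^\top P_a^-,\qquad P_a=P_a^--\Gamma_a .$$
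Put $\Gamma_{N+1}=P_N+\Psi_N$. The backward filter $(\overleftarrow X_a,Q_a)$ is the same recursion run from $\overleftarrow X_{N+1}=X_1$ and $Q_{N+1}=0$, with $Q_a^-=Q_{a+1}+\Psi_a$. Define
$$\hat\Psi_\vartheta=\sum_{a=1}^{N}\big(\overleftarrow X_{a+1}-\overrightarrow X_{a-1}\big)^{\otimes2}-\sum_{a=1}^{N-1}\big(\overleftarrow X_{a+1}-\overrightarrow X_{a}\big)^{\otimes2}.\tag{2.3}$$
The index $\vartheta$ is the working value from which the gains are computed.

### 2.3. Finite-sample main result

**Theorem 2.1.** *For every $d$, every design, every $\vartheta$ and every symmetric $W$ the following hold.*

*(i) The estimator $\hat\Psi_\vartheta$ is unbiased for $\Psi$ under all parameter values.*

*(ii) Under $\vartheta$, every unbiased estimator of $\psi$ has variance at least*
$$\mathcal B(\vartheta,W)=2\sum_{a=1}^{N+1}\operatorname{tr}(W\Gamma_aW\Gamma_a)+4\sum_{a=1}^{N}\operatorname{tr}\big(W\Gamma_aW(P_a+\Psi_a+Q_{a+1})\big),\tag{2.4}$$
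*and $\langle W,\hat\Psi_\vartheta\rangle$ has exactly this variance.*

*(iii) If $\kappa^{-1}\vartheta\le\vartheta'\le\kappa\vartheta$ componentwise, then $\operatorname{Var}_\vartheta\langle W,\hat\Psi_{\vartheta'}\rangle\le\kappa^4\mathcal B(\vartheta,W)$.*

**Example 2.2.** Let $d=1$ and $t_a=a/n$, with constant $\sigma$ and $\eta$. In the steady state of the filters, $n$ times the contribution of one tick to (2.4) is
$$2\sigma^4/n+4\big(\sigma^6(4\eta^2+\sigma^2/n)/n\big)^{1/2}.$$
This is the variance of the parametric maximum likelihood estimator found by Aït-Sahalia et al. (2005). If both filters in (2.3) are replaced by the raw observations, one obtains the estimator of Zhou (1996).

**Remark 2.3.** The matrices $\Gamma_a$ sum to $\Psi$. Let $R$ be the diagonal matrix of noise variances divided by tick intensities. For dense ticks one expects $P_a$ and $Q_a$ to be close to the solution $P$ of the Riccati equation $PR^{-1}P=\Sigma$. Then (2.4) becomes $8\int\operatorname{tr}(W\Sigma WP)\,dt$. This is the formula of Bibinger et al. (2014) and Holtz (2018), whose matrix square root is thus a filtering error. The remark is only an interpretation, and no proof below uses it.

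### 2.4. High-dimensional asynchronous model

From now on only the ticks are observed. We let $n\to\infty$, and everything except the constants $\Lambda,L,\beta$ may depend on $n$.

**Assumption 2.4-$\lambda(\Lambda)$.** The tick times of the assets are independent Poisson processes, independent of $B$, with known intensities $n\lambda_j(t)$. The errors of asset $j$ have known variance $\eta_j^2$. For some $\eta\in(0,1]$, the quantities $\lambda_j(t)$ and $\eta_j/\eta$ lie in $[\Lambda^{-1},\Lambda]$, each $\lambda_j$ is $\Lambda$-Lipschitz, and
$$\log(nd)=o(\eta\sqrt n).$$

**Assumption 2.5-$\Sigma(\beta,\rho,L)$.** For some $\beta\in(0,1]$ and $\rho\in[1,d]$, the function $\Sigma$ lies in the set $\Theta_n(\beta,L)$ of all $\sigma\sigma^\top$ with
$$\Sigma_{jj}(t)\le L,\qquad \|\sigma(t)\|^2_{\rm op}\le L\rho,\qquad \|\sigma(t)-\sigma(s)\|^2_{\rm op}\le L\rho|t-s|^{2\beta}.$$

No lower bound on $\Sigma$ is imposed. The case $\rho=1$ is that of a bounded spectrum. For $\rho=d$ it suffices that the rows of $\sigma$ are uniformly bounded and Hölder continuous, so the correlation structure is arbitrary.

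Put
$$m=\frac{\sqrt n}{\eta},\qquad v_n=\frac{\rho^{3/2}}{m},\qquad \Xi(t)=\operatorname{diag}\Big(\frac{\eta_j}{\eta\sqrt{\lambda_j(t)}}\Big)_{j\le d},\qquad \Sigma_\Xi^{1/2}=\Xi(\Xi^{-1}\Sigma\Xi^{-1})^{1/2}\Xi,$$
and
$$V_n(\Sigma,W)=\frac8m\int_0^1\operatorname{tr}\big(W\Sigma W\Sigma_\Xi^{1/2}\big)(t)\,dt .\tag{2.5}$$
For fixed $d$ this is the bound of Holtz (2018). For $\|W\|=1$ it is $O(v_n)$.

### 2.5. High-dimensional main results

Assumption 2.4 is in force unless stated otherwise.

**Theorem 2.6.** *Let $\beta>1/2$, $L'<L$, $\Sigma_n\in\Theta_n(\beta,L')$ and $\|W_n\|=1$. Suppose that $V_n=V_n(\Sigma_n,W_n)$ satisfies $\liminf V_n/v_n>0$. Then there are $\Sigma_{n,h}$, $h\in\mathbb R$, with $\Sigma_{n,0}=\Sigma_n$, which for bounded $h$ and large $n$ lie in $\Theta_n(\beta,L)$ and between $(1\pm o(1))\Sigma_n$, such that*
$$\log\frac{d\mathbb P_{n,h}}{d\mathbb P_{n,0}}=h\Delta_n-\frac{h^2}2+o_{\mathbb P}(1),\qquad \Delta_n\xrightarrow{d}\mathcal N(0,1),\qquad \frac{\psi(\Sigma_{n,h})-\psi(\Sigma_n)}{\sqrt{V_n}}\to h .\tag{2.6}$$
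*Consequently, all estimators satisfy*
$$\lim_{c\to\infty}\liminf_{n\to\infty}\sup_{|h|\le c}V_n^{-1}\,\mathbb E_{n,h}\big(\hat\psi_n-\psi(\Sigma_{n,h})\big)^2\ge1 .$$
*If $\hat\psi_n$ is regular, that is, if $V_n^{-1/2}(\hat\psi_n-\psi(\Sigma_{n,h}))$ has a limit law under $\mathbb P_{n,h}$ that does not depend on $h$, then this law is $\mathcal N(0,1)*R$ for some distribution $R$.*

Call a sequence of matrix estimators $\hat\Psi_n$ *uniformly efficient* if
$$\mathbb E_\Sigma\langle W,\hat\Psi_n-\Psi\rangle^2\le V_n(\Sigma,W)+o(v_n)\quad\text{uniformly in }\Sigma\in\Theta_n(\beta,L),\ \|W\|=1.\tag{2.7}$$

**Theorem 2.7.** *Let $\beta\in(0,1]$. Uniformly efficient estimators exist if and only if*
$$d=o(\rho\sqrt n/\eta).\tag{2.8}$$
*In the situation of Theorem 2.6 they are regular with limit law $\mathcal N(0,1)$. If (2.8) fails, then (2.7) is impossible already for a single sequence of matrices $W$ of rank one. For $W$ of bounded rank, a risk of order $v_n$ is attainable whether or not (2.8) holds.*

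For a bounded spectrum and a fixed noise level the threshold is $d=o(\sqrt n)$. For factors of strength $\rho=d^\alpha$, $\alpha<1$, it is $d=o(m^{1/(1-\alpha)})$. For $\rho=d$ condition (2.8) always holds.

**Corollary 2.8.** *Let $\rho=d$. Let $\mathcal R_n$ be the minimax mean squared error over $\Theta_n(\beta,L)$ for the integrated variance $d^{-2}\sum_{i,j}\Psi_{ij}$ of the equally weighted index.*

*(i) For noisy Poisson ticks, $\mathcal R_n\asymp\eta/\sqrt{nd}$.*

*(ii) If instead all assets are observed without noise at the times $1/n,2/n,\dots,1$, then $\mathcal R_n\asymp1/n$.*

*(iii) For Poisson ticks without noise and $\log(nd)\le n^{1/4}$, there are $c,C>0$ such that for large $n$*
$$\frac{c}{n\sqrt{d\log(2d)}}\le\mathcal R_n\le\frac{C\log^2(nd)}{n\sqrt d}.$$

Thus (2.5) ceases to be sharp for synchronous data when $d\gg n\eta^2$, while it remains sharp for independent trading times. Different assets reveal their common factors at different moments, so the total number $nd$ of ticks determines the rate.

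**Example 2.9.** Let $\Xi=I$, $\Sigma=\mathbf 1\mathbf 1^\top+I$ and $d\to\infty$. Consider an equally weighted portfolio of a fixed fraction $\alpha$ of the assets. The efficiency bound for its integrated variance is asymptotic to $8\eta/\sqrt{nd}$, and Theorem 2.7 attains it without knowledge of $\Sigma$. The constituents of the portfolio alone would give $8\eta/\sqrt{\alpha nd}$.

**Remark 2.10.** The error in (2.7) is additive, so the constant is identified for functionals with $V_n\asymp v_n$. This covers all $W$ when the spectrum is bounded above and below. For $\rho=d$ it covers all portfolios with weights $O(1/d)$ and variance bounded away from zero. The estimator uses the intensities and the constants of the class. Unknown intensities and leverage effects are not treated.

## 3. Analysis of the finite-sample model

### 3.1. Filter differences and scores

For $0\le a<b\le N+1$ put
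$$D_{ab}=\overleftarrow X_b-\overrightarrow X_a=(X_{t_a}-\overrightarrow X_a)+(X_{t_b}-X_{t_a})+(\overleftarrow X_b-X_{t_b}).\tag{3.1}$$
By the recursions, the first term is a linear function of the increments of $X$ before $t_a$ and of $\varepsilon_1,\dots,\varepsilon_a$. The third is a linear function of the increments after $t_b$ and of $\varepsilon_b,\dots,\varepsilon_N$. Hence the three terms are centred and independent, whatever the true parameter.

Now let the working value $\vartheta$ be the true one. Write the data as
$$\mathbf Y=(Y_1,\dots,Y_N,X_1^\top)^\top=\sum_{a=0}^N L_a(X_{t_{a+1}}-X_{t_a})+(\varepsilon_1,\dots,\varepsilon_N,0)^\top,$$
where $L_a$ has the rows $1_{\{c>a\}}e_{j_c}^\top$, $c\le N$, followed by $I_d$. Let $\mathbf C=\operatorname{Cov}\mathbf Y$, $u_a=L_a^\top \mathbf C^{-1}\mathbf Y$ and $r_a=(\mathbf C^{-1}\mathbf Y)_a$. Differentiating the Gaussian density shows that the scores for $\Psi_a$ and $\eta_a^2$ are the centred versions of $\frac12u_a^{\otimes2}$ and $\frac12r_a^2$.

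**Lemma 3.1.** *Under $\vartheta$, the centred entries of $\hat\Psi_\vartheta$ are linear combinations of scores.*

*Proof.* The covariance of $D_{ab}$ is $C_{ab}=P_a+\Psi_a+\dots+\Psi_{b-1}+Q_b$. The first term in (3.1) is the residual of the projection of $X_{t_a}$ on $Y_1,\dots,Y_a$. The third is the residual of the projection of $X_1-X_{t_b}$ on the variables $Y_c-e_{j_c}^\top X_1$, $c\ge b$. Therefore
$$\operatorname{Cov}(X_1,D_{ab})=C_{ab},\qquad \operatorname{Cov}(Y_c,D_{ab})=\begin{cases}0,&c\le a,\\ e_{j_c}^\top C_{ab},&c\ge b.\end{cases}\tag{3.2}$$
A linear function of $\mathbf Y$ is determined by its covariance with $\mathbf Y$. We have $\operatorname{Cov}(\mathbf Y,u_a)=L_a$, and $\operatorname{Cov}(\mathbf Y,r_a)$ is the $a$-th unit vector. So (3.2) gives
$$D_{a,a+1}=C_{a,a+1}u_a,\qquad D_{a-1,a+1}=C_{a-1,a+1}u_a+c_ar_a$$
with deterministic vectors $c_a$.

It remains to express the products $r_au_a$ through scores. Only one asset trades at $t_a$, so $u_{a-1}=u_a+e_{j_a}r_a$ and
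$$u_{a-1}^{\otimes2}-u_a^{\otimes2}-r_a^2e_{j_a}^{\otimes2}=r_a\big(e_{j_a}u_a^\top+u_ae_{j_a}^\top\big).$$
Row $j_a$ of the right-hand side contains a non-zero multiple of every entry of $r_au_a$. ∎

### 3.2. Verification of Theorem 2.1

(i) Under an arbitrary parameter with increment covariances $\Psi_a'$, let $P_a'$ and $Q_b'$ be the covariances of the first and third term in (3.1). Then $P_0'=Q_{N+1}'=0$, and
$$\mathbb E\hat\Psi_\vartheta=\sum_{a=1}^N(P'_{a-1}+\Psi'_{a-1}+\Psi'_a+Q'_{a+1})-\sum_{a=1}^{N-1}(P'_a+\Psi'_a+Q'_{a+1})=\sum_{a=0}^N\Psi_a' .$$

(ii) Let $T$ be unbiased with finite variance under $\vartheta$. Gaussian likelihood ratios are differentiable in $L^2(\mathbb P_\vartheta)$. Since $T-\langle W,\hat\Psi_\vartheta\rangle$ has mean zero under all parameters, it is uncorrelated with all scores. By Lemma 3.1 it is uncorrelated with $\langle W,\hat\Psi_\vartheta\rangle$, which therefore has minimal variance.

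To compute this variance, put $\nu_a=\overrightarrow X_a-\overrightarrow X_{a-1}$ for $a\le N$ and $\nu_{N+1}=D_{N,N+1}$. These are linear functions of the successive innovations. They are independent with covariances $\Gamma_a$. From $D_{a-1,a+1}=\nu_a+D_{a,a+1}$ we get
$$\langle W,\hat\Psi_\vartheta\rangle=\sum_{a=1}^{N+1}\nu_a^\top W\nu_a+2\sum_{a=1}^N\nu_a^\top WD_{a,a+1}.$$
By (3.2), $D_{a,a+1}$ is linear in the innovations with index greater than $a$. All summands are thus uncorrelated, and their variances add up to (2.4).

(iii) The covariance $\mathbf C$ is linear and increasing in the parameter, and a quadratic form with matrix $K$ has variance $2\operatorname{tr}(K\mathbf CK\mathbf C)$. By (2.1), and by (ii) at $\vartheta'$,
$$\operatorname{Var}_\vartheta\langle W,\hat\Psi_{\vartheta'}\rangle\le\kappa^2\operatorname{Var}_{\vartheta'}\langle W,\hat\Psi_{\vartheta'}\rangle\le\kappa^2\operatorname{Var}_{\vartheta'}\langle W,\hat\Psi_{\vartheta}\rangle\le\kappa^4\mathcal B(\vartheta,W).\qquad∎$$

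## 4. Semiparametric efficiency in high dimensions

We use the normalised quantities
$$p=m\sqrt\rho,\qquad g=\rho^{-1/2}\Xi^{-1}\sigma,\qquad S=gg^\top,\qquad W(t)=\Xi(t)W\Xi(t),\qquad \Phi(W,S)=\operatorname{tr}(WSWS^{1/2}).$$
Then $p\to\infty$, $v_n=\rho^2/p$ and
$$V_n(\Sigma,W)=8v_n\bar\Phi,\qquad \bar\Phi=\int_0^1\Phi(W(t),S(t))\,dt .\tag{4.1}$$
The function $g$ is bounded and $\beta$-Hölder in operator norm, and $\Xi^{\pm1}$ are bounded and Lipschitz, all uniformly in $d$.

Let $\delta\le1/2$ be a tuning parameter with $1/\delta\in\mathbb N$. Constants $c,C>0$ depend only on $\Lambda,L,\beta$, and further dependence is shown by a subscript. Limits $n\to\infty$ are taken for fixed $\delta$ and are uniform in $\Sigma\in\Theta_n(\beta,L)$ and $\|W\|=1$. Letting $\delta\to0$ *slowly* refers to the usual diagonal choice $\delta=\delta_n$.

### 4.1. Connection between ticks and continuous observations

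Divide $[0,1)$ into blocks $I_l=[l\delta,(l+1)\delta)$, and each block into $\lceil\delta m\rceil$ equal bins. For large $n$ the total number $m'$ of bins lies in $[m,2m]$. Independently mark each tick as *auxiliary* with probability $\delta$, and as *main* otherwise. The marks are regarded as part of the data.

Let $\Omega_n$ be the event that every asset has at least $\delta n/(4\Lambda m)$ auxiliary ticks in every bin. On $\Omega_n$, let $\tilde X_j(t)$ be the mean of the auxiliary values of asset $j$ in the bin containing $t$. Define the observable measures
$$dZ_j(t)=\tilde X_j(t)\,dt+\sum_{a\text{ main},\ j_a=j}\frac{Y_a-\tilde X_j(t_a)}{(1-\delta)n\lambda_j(t_a)}\,\mathrm{Dirac}_{t_a}(dt).\tag{4.2}$$
Let $\mathcal H$ be the $\sigma$-field generated by $B$ and the auxiliary ticks. Let $\mathcal P_l$ be generated by all auxiliary times, together with $B$ and all ticks up to time $l\delta$.

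**Lemma 4.1.** *We have $\mathbb P(\Omega_n^c)=o((nd)^{-K})$ for every $K$. On $\Omega_n$,*
$$dZ=X\,dt+dM .$$
*Given $\mathcal H$, the components $M_j$ are independent compensated Poisson integrals with variance densities $m^{-2}\Xi_{jj}^2(t)b_j(t)$. For large $n$, all $j$ and all $t\in I_l$,*
$$\mathbb E\big[(b_j(t)-1)^2\mid\mathcal P_l\big]\le9\delta^2 .$$

*Proof.* The Poisson tail bound gives $\mathbb P(\Omega_n^c)\le dm'e^{-c\delta n/m}$, and $n/m=\eta\sqrt n\gg\log(nd)$.

Put $\zeta_j=X_j-\tilde X_j$. The main times with their errors form marked Poisson processes independent of $\mathcal H$, and $Y_a-\tilde X_j(t_a)=\zeta_j(t_a)+\varepsilon_a$. So the sum in (4.2) has conditional mean $\zeta_j\,dt$ and the stated variance density, with
$$b_j=\frac{1+\zeta_j^2/\eta_j^2}{1-\delta}.$$
Given $\mathcal P_l$, the variable $\zeta_j(t)$ is centred Gaussian with variance at most $L/m+C_\delta\eta^2m/n\le C_\delta/m$. This is $o(\eta^2)$, since $m\eta^2=\eta\sqrt n\to\infty$. ∎

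The identity $dZ=X\,dt+dM$ is exact at all frequencies, including those far above $n$. It will serve for the lower bound as well as for the estimator.

### 4.2. Local asymptotic normality

For a matrix-valued function let
$$\|H\|_\beta=\sup_t\|H(t)\|+\sup_{s\ne t}\frac{\|H(t)-H(s)\|}{|t-s|^\beta}.$$
Consider the submodel $\sigma(I+\theta H)\sigma^\top$, where $H(t)$ is a symmetric $q\times q$ matrix. On $L^2([0,1],\mathbb C^q)$ define
$$(Uy)_a=\eta_{j_a}^{-1}e_{j_a}^\top\int_0^{t_a}\sigma(s)y(s)\,ds,\qquad A=U^*U,\qquad \Pi=A(1+A)^{-1}.$$
Given the tick times, $(Y_a/\eta_{j_a})_a$ is centred Gaussian with covariance $\mathbf C_\theta=I+U(1+\theta H)U^*$. The matrix $E_H=\mathbf C_0^{-1/2}UHU^*\mathbf C_0^{-1/2}$ and the conditional Fisher information $\mathcal I_n(H)$ at $\theta=0$ satisfy
$$\|E_H\|_{\rm op}\le\sup_t\|H(t)\|,\qquad \mathcal I_n(H)=\tfrac12\|E_H\|^2=\tfrac12\operatorname{tr}(\Pi H\Pi H).\tag{4.3}$$

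**Proposition 4.2.** *Let $\beta>1/2$ and $K<\infty$. Uniformly over $H$ with $H(0)=H(1)=0$ and $\|H\|_\beta\le K$,*
$$\mathbb E\,\big|p^{-1}\mathcal I_n(H)-\mathcal J(H)\big|\to0,\qquad \mathcal J(H)=\frac14\int_0^1\sum_{i,j}\frac{\mu_i\mu_j}{\mu_i+\mu_j}H_{ij}^2\,dt .$$
*Here $\mu_i^2$, with $\mu_i\ge0$, are the eigenvalues of $g^\top g$ at time $t$, entries refer to its eigenbasis, and $0/0=0$.*

The proof is in Appendix A.

### 4.3. Verification of Theorem 2.6

Put $\tilde W=g^\top W(t)g$, $R=(g^\top g+\delta)^{-1/2}$ and $\chi(t)=\min(1,t/\delta,(1-t)/\delta)$. Choose
$$H=\chi\,(\tilde WR+R\tilde W).$$
Then $\|H\|_\beta\le C_\delta$. Along the submodel, $\psi$ is affine in $\theta$ with slope $\rho\mathcal D$, where
$$\mathcal D=\int_0^1\langle\tilde W,H\rangle\,dt=2\int_0^1\chi\operatorname{tr}\big(W(t)SW(t)S(S+\delta)^{-1/2}\big)\,dt=2\bar\Phi+O(\sqrt\delta).$$
The last step uses $|\sqrt s-s/\sqrt{s+\delta}|\le\sqrt\delta$.

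Since $\frac{\mu_i\mu_j}{\mu_i+\mu_j}(R_{ii}+R_{jj})\le1$, we have $\mathcal J(H)\le\mathcal D/4$. Note that $\tilde W_{ij}=0$ whenever $\mu_i\mu_j=0$. The Cauchy–Schwarz inequality therefore gives
$$\mathcal D^2\le4\mathcal J(H)\int_0^1\sum_{\mu_i\mu_j>0}\tilde W_{ij}^2(\mu_i^{-1}+\mu_j^{-1})\,dt=8\bar\Phi\,\mathcal J(H).$$

Now let $\delta\to0$ so slowly that the conclusion of Proposition 4.2 persists and $\|H\|_\beta=o(\sqrt p)$. As $\bar\Phi$ is bounded away from zero, $\mathcal D\sim2\bar\Phi$ and $\mathcal J(H)\sim\bar\Phi/2$. Set
$$\theta=\frac{h}{\sqrt{p\mathcal J(H)}},\qquad \Sigma_{n,h}=\sigma(I+\theta H)\sigma^\top .$$
The factorisation through $\sigma(I+\theta H)^{1/2}$ shows that $\Sigma_{n,h}\in\Theta_n(\beta,L)$ for large $n$. By (4.1), $\psi(\Sigma_{n,h})-\psi(\Sigma_n)=\theta\rho\mathcal D=(h+o(1))\sqrt{V_n}$.

Let $\alpha_i$ be the eigenvalues of $E_H$. Given the tick times, the log-likelihood ratio is
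$$\frac12\sum_i\Big(\frac{\theta\alpha_i}{1+\theta\alpha_i}G_i^2-\log(1+\theta\alpha_i)\Big)$$
with independent standard normal $G_i$. By (4.3) and Proposition 4.2, $\max_i|\theta\alpha_i|\to0$ and $\frac12\theta^2\sum_i\alpha_i^2\to h^2$ in probability. Taylor's formula and Lyapunov's theorem give (2.6) with
$$\Delta_n=\tfrac12\big(p\mathcal J(H)\big)^{-1/2}\sum_i\alpha_i(G_i^2-1).$$
The two consequences are the Hájek–Le Cam minimax and convolution theorems for the limit experiment $\{\mathcal N(h,1):h\in\mathbb R\}$; see van der Vaart (1998, Chapters 8 and 9). ∎

The following form of Hájek's uniqueness argument turns risk bounds into limit theorems.

**Lemma 4.3.** *In the situation of Theorem 2.6, suppose that $\limsup_n V_n^{-1}\mathbb E_{n,h}(\hat\psi_n-\psi(\Sigma_{n,h}))^2\le1$ for every $h$. Then $T_n=V_n^{-1/2}(\hat\psi_n-\psi(\Sigma_n))$ satisfies $T_n-\Delta_n\to0$ in $\mathbb P_{n,0}$-probability, and $T_n^2$ is asymptotically uniformly integrable under $\mathbb P_{n,0}$.*

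*Proof.* Let $(T,\Delta)$ be a subsequential weak limit of $(T_n,\Delta_n)$. By Le Cam's third lemma and Fatou's lemma, $T$ is a randomised estimator of $h$ from $\Delta\sim\mathcal N(h,1)$ with quadratic risk at most $1$. The estimator $(T+\Delta)/2$ then has risk at most $1-\frac14\mathbb E_h(T-\Delta)^2$. Since $\Delta$ is admissible, $T=\Delta$. Uniform integrability follows from $T_n\to\mathcal N(0,1)$ in law and $\limsup\mathbb E_{n,0}T_n^2\le1$. ∎

### 4.4. Estimation

Write $\Xi_l=\Xi(l\delta)$ and $W_l=W(l\delta)$. On each block we use a symmetric *working matrix* $S_l$. It must have spectrum in $[\delta,1/\delta]$ and depend only on the auxiliary ticks before time $l\delta$. Define
$$K_l(x)=2(S_l+x^2)^{-1}\big(S_lW_lS_l^{1/2}+S_l^{1/2}W_lS_l\big)(S_l+x^2)^{-1},\qquad \kappa_l(u)=\frac1{2\pi}\int_{\mathbb R}e^{\mathrm ixu}K_l(x)\,dx .$$
The weights $K_l$ are the continuous-frequency form of those in Bibinger et al. (2014). In an eigenbasis of $S_l$, the formula
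$$\frac1{2\pi}\int_{\mathbb R}\frac{dx}{(\mu^2+x^2)(\nu^2+x^2)}=\frac1{2\mu\nu(\mu+\nu)},\qquad\mu,\nu>0,\tag{4.4}$$
shows that $\kappa_l(0)=W_l$. With $\chi_l(t)=\min(1,p\operatorname{dist}(t,\mathbb R\setminus I_l))$ put
$$k_l(s,t)=\chi_l(s)\chi_l(t)\,\Xi_l^{-1}\kappa_l(p(t-s))\,\Xi_l^{-1},\qquad \hat\psi=1_{\Omega_n}\sum_l\iint_{s\ne t}dZ(s)^\top\,\partial_s\partial_tk_l(s,t)\,dZ(t).\tag{4.5}$$
The statistic is linear in $W$, so $\hat\psi=\langle W,\hat\Psi\rangle$ for a single symmetric matrix $\hat\Psi$.

**Proposition 4.4.** *Let $a_l$ be the smallest number in $[1,\infty)$ such that $\Sigma(t)\le a_l\rho\,\Xi_lS_l\Xi_l$ on $I_l$. Uniformly in the working matrices,*
$$\mathbb E(\hat\psi-\psi)^2\le(1+C\delta)\,8v_n\,\delta\sum_l\mathbb E\big[1_{\Omega_n}a_l^2\,\Phi(W_l,S_l)\big]+\frac{C_\delta}{p^2}\sup_t\langle W,\Sigma(t)\rangle^2+o(v_n).$$

**Proposition 4.5.** *Assume (2.8). For $l\ge1$ there is a positive semidefinite estimator $\hat\Sigma_l$, based on the auxiliary ticks in $I_{l-1}$, such that*
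$$\mathbb P\big(\|\hat\Sigma_l-\Sigma(l\delta)\|_{\rm op}>C\rho\,\delta^{\beta/2}\big)\to0 .$$

Both propositions are proved in Appendix B.

### 4.5. Verification of Theorem 2.7: sufficiency

Choose a constant $s_0$ with $\Sigma(t)\le(s_0-1)\rho\,\Xi_l^2$ for all $t$, $l$ and all $\Sigma$ in the class. Let $\hat S_l=\rho^{-1}\Xi_l^{-1}\hat\Sigma_l\Xi_l^{-1}$. Put $S_l=\hat S_l+\delta^{\beta/4}I$ if $l\ge1$ and $\|\hat S_l\|_{\rm op}\le s_0$, and $S_l=s_0I$ otherwise.

For small $\delta$ and $l\ge1$, Proposition 4.5 shows that with probability tending to one
$$a_l=1\qquad\text{and}\qquad\sup_{t\in I_l}\|S_l-S(t)\|_{\rm op}\le2\delta^{\beta/4}.$$
Recall that $\|S^{1/2}-S'^{1/2}\|_{\rm op}\le\|S-S'\|_{\rm op}^{1/2}$. On this event, therefore, $\Phi(W_l,S_l)\le\Phi(W(t),S(t))+C\delta^{\beta/8}$ for $t\in I_l$. In all cases $a_l^2\Phi(W_l,S_l)\le C_\delta$. The first block contributes $O(\delta v_n)$.

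Finally, $\langle W,\Sigma\rangle^2\le\|\Sigma\|_{\rm op}\operatorname{tr}\Sigma\le L^2\rho d$, and $\rho d/p^2=v_n\,d/(m\rho^{3/2})=o(v_n)$ by (2.8). Proposition 4.4 now yields
$$\mathbb E(\hat\psi-\psi)^2\le V_n(\Sigma,W)+C\delta^{\beta/8}v_n+o(v_n).$$
Letting $\delta\to0$ slowly gives (2.7).

By (2.1) and the monotonicity of the matrix square root, $V_n(\Sigma_{n,h},W_n)\sim V_n$. So Lemma 4.3 applies to every uniformly efficient estimator, and Le Cam's third lemma gives regularity with limit $\mathcal N(0,1)$.

For the last claim of the theorem take $S_l=s_0I$ on every block and use $\langle W,\Sigma\rangle^2\le L^2\rho^2\operatorname{rank}W$. ∎

### 4.6. Verification of Theorem 2.7: necessity

Pass to a subsequence on which $d\ge\gamma\rho m$ for some $\gamma>0$. Then $d\to\infty$. We show that an efficient estimator would have to agree with an oracle that knows the signs of many small factor loadings. The data leave these signs too uncertain for that.

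*Step 1: a family of models.* Let $J$ consist of the last $\lceil d/2\rceil$ assets. For $\xi\in\{\pm1\}^d$ with $\xi_j=1$ outside $J$, put
$$u=\xi/\sqrt d,\qquad \sigma_\xi(t)=c_0\,\Xi(t)\,(\sqrt\rho\,u,\ I_d)\in\mathbb R^{d\times(d+1)} .$$
For a small constant $c_0$ these models lie in $\Theta_n(1,L/2)$, and $S=c_0^2(uu^\top+\rho^{-1}I)$. Let $w$ be the unit vector with equal positive entries outside $J$ and zeros on $J$, and let $W=ww^\top$. Since $u^\top\Xi(t)w\ge c$, we have $V_n\ge cv_n$. Thus Theorem 2.6 applies along any sequence of sign vectors, with alternatives in $\Theta_n(1,L)\subset\Theta_n(\beta,L)$.

*Step 2: the oracle.* Let $\hat\psi_\xi$ be (4.5) with $S_l=S+\sqrt\delta I$. For small $\delta$ we have $a_l=1$ under $\sigma_\xi$, and $a_l\to1$ under the local alternatives. By Proposition 4.4, $\hat\psi_\xi$ satisfies the hypothesis of Lemma 4.3 when $\delta\to0$ slowly.

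Suppose that an estimator $\hat\psi_n$ satisfies (2.7) for this $W$. Lemma 4.3 then applies to both estimators along every sequence of sign vectors. Hence
$$\max_\xi\mathbb E_\xi(\hat\psi_n-\hat\psi_\xi)^2=o(v_n).\tag{4.6}$$

The matrix $\operatorname{diag}(\xi)$ commutes with $\Xi_l$ and fixes $w$. The kernels for $\xi$ therefore arise from those for $\xi=\mathbf 1$ by conjugation with $\operatorname{diag}(\xi)$. So
$$\hat\psi_\xi=\sum_{i,j}\xi_i\xi_jT_{ij},\qquad T_{ij}=T_{ji}=1_{\Omega_n}\iint_{s\ne t}q_{ij}(s,t)\,dZ_i(s)\,dZ_j(t),$$
where $q_{ij}=\sum_l\partial_s\partial_t(k_l)_{ij}$ is computed for $\xi=\mathbf 1$.

The matrix $S_l$ has an eigenvalue $\mu_1^2$ on $u$ and an eigenvalue $\mu_2^2=\mu_1^2-c_0^2$ on $u^\perp$. The projections of $\Xi_lw$ on these two spaces have opposite coordinates on $J$. For $i,j\in J$ this gives
$$(K_l)_{ij}=\frac{(u^\top\Xi_lw)^2}{d}\,(\phi_{11}-2\phi_{12}+\phi_{22}),\qquad \phi_{rs}(x)=\frac{2\mu_r\mu_s(\mu_r+\mu_s)}{(\mu_r^2+x^2)(\mu_s^2+x^2)} .$$
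As $x\to\infty$, uniformly in $\delta$ and $\rho$,
$$x^4(\phi_{11}-2\phi_{12}+\phi_{22})(x)\to4(\mu_1-\mu_2)^2(\mu_1+\mu_2)\ge c .$$
Thus $\int x^4(K_l)_{ij}^2\,dx\ge c/d^2$. Where $\chi_l(s)=\chi_l(t)=1$, the function $q_{ij}$ is a multiple of $p^2(\kappa_l'')_{ij}(p(t-s))$, with a factor bounded away from zero. By Plancherel's identity, for large $n$,
$$\iint q_{ij}^2\,ds\,dt\ge c\,p^3/d^2,\qquad i,j\in J.\tag{4.7}$$

*Step 3: uncertainty about the signs.* Give the $\xi_j$, $j\in J$, independent uniform priors. Let $F$ be the first coordinate of $B$, which is the common factor. Given $F$, the times and the marks, the vectors $Y^{(j)}$ of values of the different assets are independent, and
$$Y^{(j)}\mid\xi_j\sim\mathcal N(\xi_jf_j,\mathbf C_j),\qquad \mathbf C_j=\mathbf K_j+\eta_j^2I .$$
Here $\mathbf K_j$ is the covariance of the idiosyncratic part of asset $j$ at its $n_j$ ticks. The vector $f_j$ is linear in $F$ and has covariance $(\rho/d)\mathbf K_j$.

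Given $F$ and the data, the signs are independent with variances $\pi_j=\cosh^{-2}\ell_j$, where $\ell_j=f_j^\top\mathbf C_j^{-1}Y^{(j)}$. Expand $\hat\psi_\xi$ in the conditionally centred signs and keep only the terms of second order, which are orthogonal to the rest. Averaging over the prior, we get
$$\mathbb E(\hat\psi_n-\hat\psi_\xi)^2\ge\mathbb E\operatorname{Var}(\hat\psi_\xi\mid F,\text{data})\ge4\sum_{i<j,\ i,j\in J}\mathbb E[\pi_i\pi_jT_{ij}^2].\tag{4.8}$$

Let $\iota_j=f_j^\top\mathbf C_j^{-1}f_j$, and let $\mathbb E_0$ refer to independent $Y^{(j)}\sim\mathcal N(0,\mathbf C_j)$. The mixture law of $Y^{(j)}$ has density $e^{-\iota_j/2}\cosh\ell_j$ with respect to $\mathcal N(0,\mathbf C_j)$. For a linear form $\varphi$ in $Y^{(j)}$, the Cauchy–Schwarz inequality gives, still conditionally on $F$, times and marks,
$$\mathbb E[\pi_j\varphi^2]=e^{-\iota_j/2}\,\mathbb E_0\frac{\varphi^2}{\cosh\ell_j}\ge e^{-\iota_j/2}\frac{(\mathbb E_0|\varphi|)^2}{\mathbb E_0\cosh\ell_j}=\frac2\pi e^{-\iota_j}\,\mathbb E_0\varphi^2 .$$
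Now $T_{ij}$ is bilinear in $Y^{(i)}$ and $Y^{(j)}$. Apply the inequality in one variable and then, to the resulting sum of squares of linear forms, in the other. With $\mathbf C_j\ge\eta_j^2I$ and (2.1), we obtain on $\Omega_n$ the conditional bound
$$\mathbb E[\pi_i\pi_jT_{ij}^2]\ge c\,e^{-\iota_i-\iota_j}\,\frac{\eta^4}{n^4}\sum_{a,b}q_{ij}(t_a,t_b)^2,\tag{4.9}$$
where $a$ and $b$ run over the main ticks of assets $i$ and $j$.

*Step 4: conclusion.* Conditioning the idiosyncratic martingale on its values at the bin endpoints gives $\mathbf K_j=\mathbf K'+\mathbf K''$. Both terms are positive semidefinite, with $\operatorname{rank}\mathbf K'\le m'$ and $\operatorname{tr}\mathbf K''\le Cn_j/m$. The mean of $\iota_j$ over $F$ is therefore
$$\frac\rho d\operatorname{tr}(\mathbf C_j^{-1}\mathbf K_j)\le\frac\rho d\Big(m'+\frac{Cn_j}{m\eta^2}\Big)\le\frac C\gamma\Big(1+\frac{n_j}n\Big).$$
Average (4.9) over $F$ by Jensen's inequality, and then over the times by the Mecke formula (Last and Penrose, 2017, Theorem 4.1). With (4.7), $m^2=n/\eta^2$ and $p^3/m^4=v_n$,
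$$\mathbb E[\pi_i\pi_jT_{ij}^2]\ge c_\gamma\,\mathbb E\big[1_{\Omega_n}e^{-C(n_i+n_j+2)/(\gamma n)}\big]\,m^{-4}\iint q_{ij}^2\,ds\,dt\ge c_\gamma'\,\frac{v_n}{d^2}.$$
The constants do not depend on $\delta$. By (4.8), $\mathbb E(\hat\psi_n-\hat\psi_\xi)^2\ge c_\gamma''v_n$, which contradicts (4.6). ∎

## Appendix A. Proof of Proposition 4.2

Write $\|\cdot\|_2$ for $L^2$ norms on $[0,1]$. Define
$$(\bar Uy)(t)=p\,\Xi(t)^{-1}\int_0^t\Xi gy\,ds,\qquad\text{so that}\qquad(\bar U^*z)(s)=p\,g(s)^\top\Xi(s)\int_s^1\Xi^{-1}z\,dt .$$
Campbell's formula gives $\mathbb E\langle y,Ay\rangle=\|\bar Uy\|_2^2$.

*Step 1: a variational bound.* Given the tick times, $\langle u,(1+A)^{-1}u\rangle$ is the minimal mean squared error for predicting $\int u^\top dB$ from the data. For continuous $z$, consider the predictor $1_{\Omega_n}m\int z^\top\Xi^{-1}dZ$. On $\Omega_n$ its error is
$$\int(u-\bar U^*z)^\top dB-m\int z^\top\Xi^{-1}dM .$$
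By Lemma 4.1 the two terms are orthogonal, and the second has mean square at most $(1+3\delta)\|z\|_2^2$. Since $\delta$ is arbitrary, there are $\epsilon_n\to0$, independent of $u$, $z$ and $\Sigma$, such that
$$\mathbb E\langle u,(1+A)^{-1}u\rangle\le\|u-\bar U^*z\|_2^2+\|z\|_2^2+\epsilon_n(\|u\|_2^2+\|z\|_2^2).$$
Put $r=(1+A)^{-1}u-y$ and expand $\langle r,(1+A)r\rangle\ge\|r\|_2^2$. For deterministic $u,y,z$ this yields
$$\mathbb E\|\Pi u-(u-y)\|_2^2\le\|u-y-\bar U^*z\|_2^2+\|z-\bar Uy\|_2^2+\epsilon_n(\|u\|_2^2+\|z\|_2^2).\tag{A.1}$$
This is a primal–dual bound in the manner of Prager and Synge (1947). Summing over columns, it also holds for matrix-valued functions.

*Step 2: oscillatory integrals.* For $\omega\in2\pi\mathbb Z\setminus\{0\}$ and a function $f$ with $f(0)=0$, let
$$\mathcal E_\omega[f](t)=\int_0^te^{\mathrm i\omega s}f(s)\,ds-\frac{e^{\mathrm i\omega t}f(t)}{\mathrm i\omega}=\int_0^1e^{\mathrm i\omega s}\big(f(s\wedge t)-sf(t)\big)\,ds .$$
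These are Fourier coefficients of a periodic $\beta$-Hölder function. Parseval's identity, applied to its increments on each dyadic range of frequencies, gives
$$\sum_{|\omega|\ge\Omega}\|\mathcal E_\omega[f](t)\|^2\le C\,\Omega^{-2\beta}\|f\|_\beta^2 .\tag{A.2}$$

*Step 3: trial functions.* Fix $\tau\in(0,1)$, and write $x=\omega/p$ and $u=e^{\mathrm i\omega t}H$. For $\tau\le|x|\le1/\tau$ apply (A.1) with $y=e^{\mathrm i\omega t}y_x$ and $z=e^{\mathrm i\omega t}z_x$, where
$$y_x=x^2(x^2+g^\top g)^{-1}H,\qquad z_x=\frac{gy_x}{\mathrm ix}.$$
Using $H-y_x=g^\top gy_x/x^2$ and $H(0)=H(1)=0$, we find
$$\bar Uy-z=p\,\Xi^{-1}\mathcal E_\omega[\Xi gy_x],\qquad u-y-\bar U^*z=p\,g^\top\Xi\,\big(\mathcal E_\omega[\Xi^{-1}z_x]-\mathcal E_\omega[\Xi^{-1}z_x](1)\big).$$
Let $f_x$ be either $\Xi gy_x$ or $\Xi^{-1}z_x$. Both are products of $H$ with factors that are $\beta$-Hölder in operator norm. Hence $\|f_x\|_\beta+\|\partial_xf_x\|_\beta\le C_{\tau,K}$. Moreover,
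$$\sup_x\|\mathcal E_\omega[f_x](t)\|^2\le C_\tau\int\big(\|\mathcal E_\omega[f_x](t)\|^2+\|\mathcal E_\omega[\partial_xf_x](t)\|^2\big)\,dx,$$
with supremum and integral over $\tau\le|x|\le1/\tau$. By (A.2), the right-hand sides of (A.1) sum over these frequencies to at most
$$C_{\tau,K}\,(p^{2-2\beta}+\epsilon_np)=o(p).$$
This is where $\beta>1/2$ is used.

For $|x|<\tau$ use $\|\Pi u\|_2\le K$. For $|x|>1/\tau$ use
$$\mathbb E\|\Pi u\|_2^2\le\|\bar Uu\|_2^2\le C_Kx^{-2}+Cp^2\|\mathcal E_\omega[\Xi gH]\|_2^2 .$$
Together these two ranges contribute at most $C_K\tau p+o(p)$.

Let $a(t,x)=H-y_x=g^\top g(x^2+g^\top g)^{-1}H$, so that $\|a(t,x)\|\le C_K\min(1,x^{-2})$. Let $\mathcal A_\tau$ be the operator that maps $e^{\mathrm i\omega t}v$, $v\in\mathbb C^q$, to $e^{\mathrm i\omega t}a(t,\omega/p)v$ if $\tau\le|\omega|/p\le1/\tau$, and to zero otherwise. In Hilbert–Schmidt norm we have shown
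$$\mathbb E\|\Pi H-\mathcal A_\tau\|^2\le C_K\tau p+o(p),\qquad \|\mathcal A_\tau\|^2\le C_Kp .\tag{A.3}$$

*Step 4: the trace.* With $\hat a(\nu,x)$ denoting the Fourier coefficients in $t$,
$$\operatorname{tr}\mathcal A_\tau^2=\sum_{\omega,\omega'}\operatorname{tr}\big[\hat a(\omega'-\omega,\omega/p)\,\hat a(\omega-\omega',\omega'/p)\big],$$
where both frequencies lie in the retained range. There $a$ is periodic and $\beta$-Hölder in $t$, and Lipschitz in $x$.

Terms with $|\omega-\omega'|>\sqrt p$ contribute $O(p^{1-\beta})$, as in (A.2). Frequencies $\omega$ within $\sqrt p$ of the ends of the range contribute $O(\sqrt p)$. In the remaining terms, replacing $\omega'/p$ by $\omega/p$ costs $O(p^{3/4})$ by the Cauchy–Schwarz inequality. Parseval's identity and a Riemann sum then give
$$p^{-1}\operatorname{tr}\mathcal A_\tau^2=\frac1{2\pi}\int_{\tau\le|x|\le1/\tau}\int_0^1\operatorname{tr}\big(a(t,x)^2\big)\,dt\,dx+o(1).$$
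By (4.4) the right-hand side is $2\mathcal J(H)+O(\tau)+o(1)$. Combine this with (4.3), (A.3) and $|\operatorname{tr}(T^2-T'^2)|\le\|T-T'\|(\|T\|+\|T'\|)$, and let $\tau\to0$. ∎

## Appendix B. Proofs of estimation results

### B.1. Proof of Proposition 4.4

The event $\Omega_n^c$ contributes at most $L^2d^2\,\mathbb P(\Omega_n^c)=o(v_n)$. On $\Omega_n$, fix a block, condition on $\mathcal P_l$ and drop the index $l$ from $k_l,\kappa_l,K_l,\chi_l$. The kernel is now deterministic. It vanishes at the ends of the block and satisfies $k(t,t)=\chi^2(t)W$.

Insert $dZ=X\,dt+dM$ and integrate by parts. The $l$-th term of (4.5) becomes $\int\chi^2\langle W,\Sigma\rangle\,dt+T_1+T_2+T_3$, where
$$T_1=2\iint_{s<t}dX_s^\top k\,dX_t,\qquad T_2=2\int f(t)^\top dM(t),\qquad T_3=\iint_{s\ne t}dM(s)^\top\partial_s\partial_tk\,dM(t),$$
and $f(t)=-\int\partial_tk(s,t)\,dX_s$.

Given also $\mathcal H$, the term $T_1$ is fixed, while $T_2$ and $T_3$ are single and double compensated Poisson integrals. So the three terms are centred and orthogonal given $\mathcal P_l$. The isometries for these integrals (Last and Penrose, 2017, Chapter 12) give
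$$\begin{aligned}
\mathbb ET_1^2&=2\iint\operatorname{tr}\big(k\Sigma(t)k\Sigma(s)\big)\,ds\,dt,\\
\mathbb ET_2^2&=4m^{-2}\sum_j\int\Xi_{jj}^2(t)\,\mathbb E[f_j^2(t)b_j(t)]\,dt,\\
\mathbb ET_3^2&=2m^{-4}\sum_{i,j}\iint(\partial_s\partial_tk)_{ij}^2\,\Xi_{ii}^2(s)\,\Xi_{jj}^2(t)\,\mathbb E[b_i(s)b_j(t)]\,ds\,dt .
\end{aligned}$$
Since $f_j(t)$ is Gaussian, Lemma 4.1 and the Cauchy–Schwarz inequality give
$$\mathbb E[f_j^2b_j]\le(1+C\delta)\,\mathbb Ef_j^2,\qquad \mathbb E[b_i(s)b_j(t)]\le1+C\delta .$$
By (2.1) we may further replace $\Xi^2(t)$ by $(1+C\delta)\Xi_l^2$, and $\Sigma(t)$ by $a_l\rho\,\Xi_lS_l\Xi_l$.

We have $\|K(x)\|\le C_\delta(1+x^2)^{-2}$, so $\kappa,\kappa',\kappa''$ are bounded and square integrable. Also $\int\chi'^2=2p$. The terms containing $\chi'$ therefore have squared $L^2$ norm $O(1)$ in $\partial_tk$ and $O(p^2)$ in $\partial_s\partial_tk$. The other terms have squared norms $O(p)$ and $O(p^3)$. Hence the terms with $\chi'$ change the variance only by $o(v_n)$.

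With $p^2=m^2\rho$, the conditional variance of the block is thus at most
$$(1+C\delta)\,a_l^2\,\frac{2\delta\rho^2}p\int_{\mathbb R}\operatorname{tr}\big(\kappa S_l\kappa S_l+2\kappa'S_l\kappa'+\kappa''^2\big)\,du+o(v_n).$$
By Plancherel's identity, the definition of $K$ and $\kappa(0)=W_l$, the integral equals
$$\frac1{2\pi}\int\operatorname{tr}\big(K(S_l+x^2)K(S_l+x^2)\big)\,dx=2\operatorname{tr}\big(W_l(S_lW_lS_l^{1/2}+S_l^{1/2}W_lS_l)\big)=4\Phi(W_l,S_l).$$

The centred block terms are martingale differences for $(\mathcal P_l)$, so their variances add. The remaining bias is deterministic, and its absolute value is at most $2(\delta p)^{-1}\sup_t|\langle W,\Sigma(t)\rangle|$. ∎

### B.2. Proof of Proposition 4.5

We use two facts on Gaussian matrices.

First, the sample covariance of $r$ independent $\mathcal N(0,\Gamma)$ vectors satisfies
$$\mathbb E\|\hat\Gamma-\Gamma\|_{\rm op}\le C\Big(\sqrt{\|\Gamma\|_{\rm op}\operatorname{tr}\Gamma/r}+\operatorname{tr}\Gamma/r\Big)\tag{B.1}$$
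with a universal constant (Koltchinskii and Lounici, 2017).

Second, let $G$ have $r$ independent centred Gaussian columns whose covariances have trace at most $T$ and operator norm at most $s$. Then
$$\mathbb P\big(\|G\|_{\rm op}>C(\sqrt T+\sqrt{rs})\big)\le e^{-r}.\tag{B.2}$$
Indeed, for a unit vector $x$ the covariance of $Gx$ obeys the same two bounds. Gaussian concentration and a union bound over a $\frac12$-net of at most $5^r$ points give (B.2).

Split the bins of $I_{l-1}$ into $r\asymp\delta^3m$ groups of $\delta^{-2}+2$ consecutive bins, discarding the remainder. By (2.8), $d=o(r\rho)$. Let $R_i$ be $\delta\sqrt{m'}$ times the difference between the values of $\tilde X$ on the last and on the first bin of group $i$. Put
$$\hat\Sigma_l=r^{-1}\sum_{i\le r}R_i^{\otimes2},$$
or $\hat\Sigma_l=0$ if one of these bin means is undefined.

Condition on auxiliary times in $\Omega_n$, and write $R_i=\sigma(l\delta)G_i+R_i'$. Here $G_i$ is the standardised increment of $B$ over the $\delta^{-2}$ inner bins of the group. The $R_i'$ are independent centred Gaussian vectors, each a sum of three independent parts:

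- The variation of $\sigma$ on the inner bins has covariance of operator norm at most $L\rho\delta^{2\beta}$.
- The two outer bins give $\delta\sqrt{m'}\int D(s)\sigma(s)\,dB_s$ with diagonal matrices $0\le D(s)\le I$. Its covariance has operator norm at most $2L\rho\delta^2$.
- The averaged errors have a diagonal covariance bounded by $C\delta^2m'\eta^2m/(\delta n)\le C\delta$.

So $\operatorname{Cov}R_i'$ has operator norm at most $C\rho\delta^\beta$. Its trace is at most $Cd$, because the rows of $\sigma$ are bounded. By (B.2), with probability tending to one,
$$r^{-1/2}\|(R_1',\dots,R_r')\|_{\rm op}\le C\sqrt{\rho\delta^\beta}.$$
By (B.1), the sample covariance of the vectors $\sigma(l\delta)G_i$ is within $o_{\mathbb P}(\rho)$ of $\Sigma(l\delta)$. Expanding $\hat\Sigma_l$ proves the claim. ∎

### B.3. Proof of Corollary 2.8

For (i), take $W=\mathbf 1\mathbf 1^\top/d$. The index variance is $\psi/d$, and $v_n/d^2=\eta/\sqrt{nd}$. The upper bound follows from Theorem 2.7. The lower bound follows from Theorem 2.6 with $\beta=1$ at $\Sigma=\frac L2\mathbf 1\mathbf 1^\top$, where $V_n\ge cv_n$.

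In (ii), the realised variance of the index has risk at most $2L^2/n$. For the upper bound in (iii), add artificial noise of level $\eta=\log^2(nd)/\sqrt n$ and use (i).

For the two remaining lower bounds take $X_j=c_0(\sqrt s\,F+B_j)$ with independent Brownian motions $F,B_1,\dots,B_d$ and $s\in[\frac12,1]$. The index variance is $c_0^2(s+1/d)$. Let $I$ run over the intervals between successive observation times of each asset, starting from time $0$. Define $A$ on $L^2([0,1])$ by
$$\langle y,Ay\rangle=\sum_j\sum_I|I|^{-1}\Big|\int_Iy\,dt\Big|^2 .$$
Given the times, the Fisher information for $s$ is
$$\tfrac12\operatorname{tr}\big[(A(1+sA)^{-1})^2\big]\le2\operatorname{tr}\big[A(1+A)^{-1}\big].$$
In (ii), $A$ has rank $n$, so the information is at most $2n$.

In (iii), the expected number of intervals of one asset with length in $d\ell$ is at most $Cn^2e^{-n\ell/\Lambda}d\ell$. Hence, for $y=e^{\mathrm i\omega t}$ with $\omega\neq0$,
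$$\mathbb E\langle y,Ay\rangle\le Cdn^2\int_0^\infty e^{-n\ell/\Lambda}\min\Big(\ell,\frac4{\omega^2\ell}\Big)d\ell\le\frac{Cdn^2}{\omega^2}\log\Big(2+\frac{|\omega|}n\Big).$$
Evaluate the trace in the Fourier basis. Bound its terms by $1$ for $|\omega|\le n\sqrt{d\log(2d)}$, and by the last display otherwise. The expected information is then at most $Cn\sqrt{d\log(2d)}$. In both cases the van Trees inequality (Gill and Levit, 1995), with a fixed smooth prior on $[\frac12,1]$, gives the lower bound. ∎

## References

Aït-Sahalia, Y., Mykland, P. A. and Zhang, L. (2005). How often to sample a continuous-time process in the presence of market microstructure noise. *Rev. Financ. Stud.* **18**, 351–416.

Altmeyer, R. and Bibinger, M. (2015). Functional stable limit theorems for quasi-efficient spectral covolatility estimators. *Stochastic Process. Appl.* **125**, 4556–4600.

Barndorff-Nielsen, O. E., Hansen, P. R., Lunde, A. and Shephard, N. (2011). Multivariate realised kernels. *J. Econometrics* **162**, 149–169.

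Bibinger, M., Hautsch, N., Malec, P. and Reiß, M. (2014). Estimating the quadratic covariation matrix from noisy observations: local method of moments and efficiency. *Ann. Statist.* **42**, 1312–1346.

Cai, T. T. and Yuan, M. (2011). Optimal estimation of the mean function based on discretely sampled functional data: phase transition. *Ann. Statist.* **39**, 2330–2355.

Christensen, K., Podolskij, M. and Vetter, M. (2013). On covariation estimation for multivariate continuous Itô semimartingales with noise in non-synchronous observation schemes. *J. Multivariate Anal.* **120**, 59–84.

Dai, C., Lu, K. and Xiu, D. (2019). Knowing factors or factor loadings, or neither? *J. Econometrics* **208**, 43–79.

Fan, J., Li, Y. and Yu, K. (2012). Vast volatility matrix estimation using high-frequency data for portfolio selection. *J. Amer. Statist. Assoc.* **107**, 412–428.

Fraser, D. and Potter, J. (1969). The optimum linear smoother as a combination of two optimum linear filters. *IEEE Trans. Automat. Control* **14**, 387–390.

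Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli* **1**, 59–79.

Gloter, A. and Jacod, J. (2001). Diffusions with measurement errors. I. Local asymptotic normality. *ESAIM Probab. Stat.* **5**, 225–242.

Hayashi, T. and Yoshida, N. (2005). On covariance estimation of non-synchronously observed diffusion processes. *Bernoulli* **11**, 359–379.

Holtz, S. (2018). Asymptotic efficiency for covariance estimation under noise and asynchronicity. arXiv:1809.02360.

Horvitz, D. G. and Thompson, D. J. (1952). A generalization of sampling without replacement from a finite universe. *J. Amer. Statist. Assoc.* **47**, 663–685.

Koltchinskii, V. and Lounici, K. (2017). Concentration inequalities and moment bounds for sample covariance operators. *Bernoulli* **23**, 110–133.

Koopman, S. J. and Shephard, N. (1992). Exact score for time series models in state space form. *Biometrika* **79**, 823–826.

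Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process.* Cambridge University Press.

Ogihara, T. (2018). Parametric inference for nonsynchronously observed diffusion processes in the presence of market microstructure noise. *Bernoulli* **24**, 3318–3383.

Prager, W. and Synge, J. L. (1947). Approximations in elasticity based on the concept of function space. *Quart. Appl. Math.* **5**, 241–269.

Rao, C. R. (1971). Minimum variance quadratic unbiased estimation of variance components. *J. Multivariate Anal.* **1**, 445–456.

Reiß, M. (2011). Asymptotic equivalence for inference on the volatility from noisy observations. *Ann. Statist.* **39**, 772–802.

Robins, J. M., Rotnitzky, A. and Zhao, L. P. (1994). Estimation of regression coefficients when some regressors are not always observed. *J. Amer. Statist. Assoc.* **89**, 846–866.

Shapiro, H. S. and Silverman, R. A. (1960). Alias-free sampling of random noise. *J. Soc. Indust. Appl. Math.* **8**, 225–248.

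Shephard, N. and Xiu, D. (2017). Econometric analysis of multivariate realised QML. *J. Econometrics* **201**, 19–42.

Tao, M., Wang, Y. and Zhou, H. H. (2013). Optimal sparse volatility matrix estimation for high-dimensional Itô processes with measurement errors. *Ann. Statist.* **41**, 1816–1864.

van der Vaart, A. W. (1998). *Asymptotic Statistics.* Cambridge University Press.

Wang, Y. and Zou, J. (2010). Vast volatility matrix estimation for high-frequency financial data. *Ann. Statist.* **38**, 943–978.

Zhou, B. (1996). High-frequency data and volatility in foreign-exchange rates. *J. Bus. Econom. Statist.* **14**, 45–52.
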